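\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Lam}{\Lambda}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\udens}{\overline{\mathrm{dens}}\,}
\newcommand{\ldens}{\underline{\mathrm{dens}}\,}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\qed}{\hfill $\square$ \medskip}
\newcommand{\pf}{\noindent {\sc Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{{\sc A Characterization of Model Sets by Affine Invariance}}
\author{Claude}
\date{Autonomous unpublished manuscript}
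\maketitle

\begin{abstract}
Model sets are usually recognized among the Meyer sets, so that much of their structure is assumed at the outset. This article derives that structure from symmetry. A uniformly discrete random subset of $\R^d$, $d\ge2$, whose law is invariant under $\ASL_d(\R)$ turns out to be a subset of positive density of a model set. It is itself a model set, with a Borel window, exactly when it is pure point diffractive. A general invariant point process of finite intensity splits into countably many thinned model sets and a part with the autocorrelation of a Poisson process. In particular it has no singular continuous diffraction. This solves a classification problem of Marklof at the level of diffraction. It proves a conjecture of Fr\k{a}czyk and Machado for all processes of finite intensity whose autocorrelation is not Poissonian, and an example shows that the conjecture is false without this proviso.
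\end{abstract}

\section{Introduction}

A model set in $\R^d$ is obtained by selecting points of a lattice in a larger group $\R^d\times H$ and projecting them. Neither the group $H$ nor the lattice can be seen in the resulting set, and one would like to know which intrinsic properties of a point set force them to exist. Lee and Moody \cite{LM} and Baake, Lenz and Moody \cite{BLM} answered this in terms of the dynamics of translations, building on \cite{BM,Sch}. Their criteria apply to Meyer sets, that is, to Delone sets $\Lam$ for which $\Lam-\Lam$ is uniformly discrete. This hypothesis is already very strong, since it places $\Lam$ inside a model set.

Model sets have another remarkable property, which has nothing to do with difference sets. Marklof and Str\"ombergsson \cite{MS} showed that the orbit closure of a Euclidean model set under the group $\ASL_d(\R)$ of volume and orientation preserving affine maps carries an invariant probability measure. So there are random model sets whose law has the full affine symmetry. The Poisson process has this symmetry too, and Marklof asked for all random sets that have it \cite[\S2.8.1]{Adi}. R\"uhr, Smilansky and Weiss \cite{RSW} classified those that are known in advance to be regular Euclidean model sets. Fr\k{a}czyk and Machado \cite{FM} solved the analogous problem for $\ASL_d(\Z)$ acting on $\Z^d$, $d\ge 3$. They conjectured that in $\R^d$ an invariant point process is either Poisson or meets an invariant random cut and project set, and also that a weakly mixing one is Poisson \cite[\S1.3]{FM}.

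In this paper we show that affine invariance alone produces the cut and project scheme. We do not assume the Meyer property, finite local complexity, or the presence of Bragg peaks. The results use two notions, made precise in Def.\,\ref{thinned}. A \emph{Borel model set} is cut from an invariant random lattice coset in $\R^d\times H$ by a fixed Borel window of finite measure. In a \emph{thinned model set} the window is replaced by a \emph{weight} $w:H\to[0,1]$, which gives the probability that a point is selected. Throughout, $d\ge2$.

\begin{theorem}\label{main1}
Let $\Lam$ be an ergodic $\ASL_d(\R)$-invariant point process of finite intensity in $\R^d$. After a randomization that numbers the pieces, $\Lam$ is a finite or countable disjoint union of invariant processes
\[\Lam=\Lam_0\cup\Lam_1\cup\Lam_2\cup\cdots ,\]
where $\Lam_0$, possibly empty, almost surely has the autocorrelation of a Poisson process, and each $\Lam_i$, $i\ge1$, is a thinned model set. Almost surely the diffraction of $\Lam$ is the sum of a pure point measure and a constant multiple of Lebesgue measure. It is pure point if and only if $\Lam$ is a disjoint union of Borel model sets.
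\end{theorem}

The diffraction is given explicitly in (\ref{formula}). For uniformly discrete sets only one piece survives.

\begin{theorem}\label{main2}
Let $\Lam$ be an ergodic $\ASL_d(\R)$-invariant point process that is almost surely non-empty and uniformly discrete. Then $\Lam$ is a thinned model set whose weight has compact support. In particular $\Lam$ almost surely lies in a regular model set, and $\Lam-\Lam$ is uniformly discrete. It is pure point diffractive if and only if it is a Borel model set with a relatively compact window.
\end{theorem}

The separation constant here is allowed to depend on the realization, as it must. We can also say exactly when the second alternative in the conjecture of Fr\k{a}czyk and Machado occurs.

\begin{theorem}\label{main3}
For $\Lam$ as in Theorem \ref{main1} the following are equivalent:\\
{\rm (i)} the autocorrelation of $\Lam$ is not almost surely that of a Poisson process;\\
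{\rm (ii)} almost surely $\Lam$ has a Bragg peak away from the origin;\\
{\rm (iii)} $\Lam$ can be coupled invariantly with a random cut and project set, with Euclidean internal space and compact window, that it meets almost surely.\\
For every $d\ge2$ there is such a process that is mixing under translations, is not Poisson, and satisfies none of these conditions.
\end{theorem}

Thus both conjectures of \cite{FM} are false as stated. The example is not a new process. It is the one that describes the fine-scale statistics of Farey fractions \cite{Mar}; see also \cite{AGM}. It shows that in Theorem \ref{main1} the part $\Lam_0$ need not be Poisson.

Our results classify the pure point diffractive invariant processes and determine the diffraction of all those of finite intensity. They do not determine the higher correlations of $\Lam_0$ or of the thinnings, and that part of Marklof's problem remains open. We stress that the autocorrelation meant above is that of an individual realization. Its \emph{mean} is always Poissonian (Prop.\,\ref{second}), a phenomenon that Kallenberg found for random lattices \cite{Kal}.

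The proof has three stages. Invariance under shears confines the singular part of the diffraction to countably many lines through the origin (Sec.\,\ref{sec-lines}). The main difficulty is to show that it is atomic on these lines (Sec.\,\ref{sec-sc}). For this we filter $\Lam$ through the lines, square the result, and pass to high frequencies. The limit is a positive random measure that has atoms at points of $\Lam$ but has no diffraction on lines, and these two properties prove to be incompatible. In the last stage the Bragg peaks yield the internal group (Secs.\,\ref{sec-classes} and \ref{sec-torus}).

Several ingredients are borrowed. Prop.\,\ref{siegel} is a form of the Siegel--Veech argument \cite{Vee,EM}. The internal group ends up being the autocorrelation completion of Baake and Moody \cite{BM}, and we remove its redundancy as in \cite{LM}. Since we have no Meyer property to prove it locally compact, we use instead the interplay of $L^\infty$-eigenvalues and $L^2$-spectra studied by Aaronson and Nadkarni \cite{AN}. Cut and project factors have been obtained from cross sections, under other hypotheses, in \cite{BHK,ABC}.

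\section{Preliminaries}

We write $S=\SL_d(\R)$ and $G=\ASL_d(\R)=S\ltimes\R^d$. Lebesgue measure is $\Leb$ or $|\cdot|$, $B_R$ is the closed ball of radius $R$ about $0$, and $Q=[0,1)^d$. We put $e(t)=\exp(2\pi it)$, $\hat\varphi(\xi)=\int\varphi(x)e(-\xi\cdot x)\,dx$ and $\tilde\varphi(x)=\varphi(-x)$. A locally finite set is identified with its Dirac comb. The upper and lower densities $\udens\alpha$, $\ldens\alpha$ of a positive measure are the upper and lower limits of $\alpha(B_R)/|B_R|$. A \emph{line} will always be a one-dimensional linear subspace with the origin removed.

\begin{defi}
{\em A \emph{cut and project scheme} consists of a second countable locally compact Abelian group $H$, with Haar measure $\theta_H$, and a lattice $\Lt\subset\R^d\times H$ that projects injectively to $\R^d$ and densely to $H$. A \emph{grid} is a coset $Y$ of such a lattice, of covolume $1$. We write its points as $(x,x^*)$ and put
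\[\Lam(Y,W)=\{x:(x,x^*)\in Y,\ x^*\in W\}\qquad (W\subset H).\]
This is a \emph{regular model set} if $W\neq\emptyset$ is compact, is the closure of its interior, and has a boundary of measure $0$.}
\end{defi}

The annihilator $\Lt^0\subset\R^d\times\widehat H$ of $\Lt$ again defines a cut and project scheme. The group $G$ acts on grids through the first coordinate, and grids carry the Borel structure of the Chabauty--Fell topology.

\begin{defi}\label{thinned}
{\em A $G$-invariant point process $\Lam$ is a \emph{thinned model set} if there are a group $H$, an integrable Borel function $w:H\to[0,1]$, and a $G$-invariant coupling of $\Lam$ with a random grid $Y$ in $\R^d\times H$, such that $\Lam\subset\Lam(Y,H)$ and
\[\Pp(x\in\Lam\mid Y)=w(x^*)\quad\mbox{for all }(x,x^*)\in Y.\]
We call $w$ the \emph{weight}. If $w=\mathbf 1_W$, so that $\Lam=\Lam(Y,W)$ almost surely, then $\Lam$ is a \emph{Borel model set}.}
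\end{defi}

The points are not required to be selected independently. The group $H$ and the weight $w$ are not random. The random cut and project sets of Theorem \ref{main3}(iii) are, as in \cite{FM}, the sets $\Lam(Y,W)$ where $Y$ is a $G$-invariant random coset of any lattice in $\R^d\times\R^m$ and $W$ is compact of positive measure.

Let $(\Omega,\Pp)$ be a standard Borel $G$-space with an ergodic invariant probability measure. Our standing assumption is:

\smallskip
\noindent
\fbox{$\omega\mapsto\Lam(\omega)$ is a $G$-equivariant point process of intensity $0<\lambda<\infty$.}
\smallskip

\noindent
We denote translations by $T_x$, with $\Lam(T_x\omega)=\Lam(\omega)-x$. Maps that are equivariant almost everywhere for each group element are replaced by strictly equivariant maps on an invariant conull set \cite[Prop.\,B.5]{Zim}. We will sometimes pass to a $G$-invariant extension of $\Omega$. Almost every ergodic component of an extension is again an extension, so ergodicity can be retained.

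The translations need not act ergodically. Let $\Pp=\int_Z\Pp_z\,dz$ be the decomposition into translation-ergodic components, with expectations $\E_z$. The group $S$ acts ergodically on $Z$, and $g\Pp_z=\Pp_{gz}$.

A random signed measure $\mu$ on $\R^d$, defined on $\Omega$, is \emph{stationary} if it is equivariant under translations. If it has \emph{finite second moments}, meaning $\E\,|\mu|(Q)^2<\infty$, then its \emph{autocorrelation} is
\[\gamma^\mu_z(A)=\E_z\int_Q\int_{\R^d}\mathbf 1_A(y-x)\,d\mu(y)\,d\mu(x).\]
For $\mu=\Lam$ we omit the superscript. We use the following standard facts \cite{BG,Gou,Hof}, valid for almost every $z$.

\smallskip
\noindent(D1) The measure $\gamma^\mu_z$ is even, translation bounded and positive definite. Its Fourier transform $\sigma_z^\mu$, the \emph{diffraction}, is a positive translation bounded measure, and $\E_z|\mu(\varphi)|^2=\int|\hat\varphi|^2d\sigma^\mu_z$. For $\Pp_z$-almost every $\omega$, $\gamma_z$ is the usual autocorrelation of the set $\Lam(\omega)$ along balls.

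\smallskip
\noindent(D2) If a positive translation bounded measure $\sigma$ is the Fourier transform of a translation bounded measure $\gamma$, then
\[\gamma(\{x\})=\lim_{R\to\infty}\frac1{|B_R|}\int_{B_R}e(\xi\cdot x)\,d\sigma(\xi).\]
In particular $\sigma$ has density $\gamma(\{0\})$.

\smallskip
\noindent(D3) Let $\Pi_z(\cdot)$ be the spectral projections of the translations on $L^2(\Pp_z)$. The vector $\mu(\varphi)$ has spectral measure $|\hat\varphi|^2\sigma^\mu_z$ for real $\varphi$. For a bounded symmetric Borel set $D$ put $\mu_D=\Pi_z(D)\mu(\varphi)$, where $\varphi$ is any Schwartz function with $\hat\varphi=1$ on $D$. This is a real function, independent of $\varphi$, with spectral measure $\sigma_z^\mu|_D$.

\smallskip
We call $\lambda\delta_0+\lambda^2\Leb$ the \emph{Poisson autocorrelation} of intensity $\lambda$. If $\mu$ is $G$-equivariant, then $\gamma_z^\mu$ is $S$-equivariant, and so is $\sigma_z^\mu$ for the contragredient action. The two actions differ by an automorphism of $S$, so general statements about equivariant measures apply to both.

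Finally, call a Borel set $A\subset\Omega$ \emph{transverse} if $\{x:T_x\omega\in A\}$ is countable for all $\omega$, and put
\[\tau(A)=\E\,\#\{x\in Q:T_x\omega\in A\}.\]
This is a $G$-invariant measure on transverse sets. It satisfies Campbell's formula
\[\E\sum_xF(x,T_x\omega)=\iint F(x,\omega)\,dx\,d\tau(\omega)\]
for $F\ge0$ that vanishes unless $\omega$ lies in a given transverse set. We define $\tau_z$ from $\Pp_z$ in the same way. The Hilbert space $L^2(\tau)$ consists of the square integrable functions that vanish off a transverse set. Such a function $u$ defines the stationary atomic measure
\[\mu_u=\sum_xu(T_x\omega)\,\delta_x,\]
which is $G$-equivariant when $u$ is $S$-invariant. Thus $\Lam=\mu_u$ for $u$ the indicator function of $\Omega_0=\{\omega:0\in\Lam(\omega)\}$.

\section{Diffraction on lines}\label{sec-lines}

In this section we show that the singular parts of the autocorrelation and of the diffraction live on the origin and countably many lines.

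\begin{prop}\label{siegel}
Let $\SL_n(\R)$, $n\ge2$, act on a probability space, preserving the measure. Let $\alpha$ be an equivariant random positive measure on $\R^n$ that is finite on bounded sets and has no atom at $0$. Put $c=\E\,\alpha(B_1)/|B_1|$. Then
\[\E\,\ldens\alpha\le c\le\E\,\udens\alpha,\]
and $\E\,\alpha=c\,\Leb$ if $c<\infty$. Moreover $\alpha=0$ almost surely on the event $\udens\alpha=0$.
\end{prop}

\pf If $c<\infty$ then $\E\,\alpha$ is an invariant Radon measure on $\R^n\setminus\{0\}$, so it equals $c\,\Leb$. The first inequality is then Fatou's lemma.

Let $a_t=\mathrm{diag}(t,t^{-1},1,\dots,1)$, and let $h_t$ be the average over $k\in \mathrm{SO}(n)$ of the indicator function of $ka_tB_1$. This function is radial and non-increasing, has integral $|B_1|$, and tends to $0$ at every $x\ne0$ as $t\to\infty$. So it is a positive mixture of indicator functions of balls, and the balls of bounded radius contribute $o(1)$ to $\alpha(h_t)$. Hence $\limsup_t\alpha(h_t)\le|B_1|\,\udens\alpha$. By invariance and concavity,
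\[\E\min(M,\alpha(B_1))\le\E\min(M,\alpha(h_t)).\]
Letting $t\to\infty$ and then $M\to\infty$ gives the second inequality. For the last assertion we restrict to the event in question, which is invariant. \qed

\begin{prop}\label{moore}
An $S$-equivariant family $(\alpha_z)_{z\in Z}$ of absolutely continuous Radon measures on $\R^d$ is almost surely equal to $c\,\Leb$, for a constant $c$.
\end{prop}

\pf The density is an invariant function on $Z\times(\R^d\setminus\{0\})$. The stabilizer in $S$ of a non-zero vector is closed and non-compact, so it is ergodic on $Z$ by Moore's theorem \cite[Ch.\,2]{Zim}. Hence $S$ is ergodic on the product. \qed

\begin{prop}\label{second}
Let $u\in L^2(\tau)$ be non-negative and $S$-invariant, with $\lambda_u=\int u\,d\tau<\infty$. Then $\mu_u$ has finite second moments, and
\[\E\,\gamma_z^{\mu_u}=\|u\|^2\delta_0+\lambda_u^2\,\Leb,\qquad \E\,\sigma_z^{\mu_u}=\lambda_u^2\delta_0+\|u\|^2\,\Leb .\]
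Almost surely $\gamma_z^{\mu_u}(\{0\})=\|u\|^2$ and $\sigma_z^{\mu_u}(\{0\})=\lambda_u^2$.
\end{prop}

\pf We may assume $\lambda_u>0$. The integrals of $u$ and $u^2$ against $\tau_z$ are $S$-invariant functions of $z$, hence constant. By the ergodic theorem $\mu_u$ almost surely has density $\lambda_u$. This property is translation invariant, so it also holds almost everywhere for the $S$-invariant probability measure $u\,d\tau/\lambda_u$. Apply Prop.\,\ref{siegel} to this measure and to $\mu_u$ with its atom at $0$ removed. Since $\E\,\gamma_z^{\mu_u}=\int u\,\mu_u\,d\tau$, we obtain the first formula, and the other statements follow. \qed

In particular $\Lam$, and every equivariant subset of $\Lam$, has finite second moments. By Props.\,\ref{moore} and \ref{second}, such a subset has Poisson autocorrelation as soon as its autocorrelation or its diffraction is absolutely continuous off the origin.

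\begin{prop}\label{lines}
Let $u$ be as in Prop.\,\ref{second}, and let $\alpha_z$ be either $\gamma_z^{\mu_u}$ or $\sigma_z^{\mu_u}$. There is a constant $c$ such that almost surely
\[\alpha_z=\alpha_z(\{0\})\,\delta_0+c\,\Leb+\alpha_z^{\lin},\]
where $\alpha^{\lin}_z$ is carried by countably many lines.
\end{prop}

\pf The Fourier transform $\hat\alpha_z$ is also positive, and $a=\hat\alpha_z(\{0\})$ is constant. Let $\rho_z$ be what remains of $\alpha_z$ after the origin and all lines of positive measure are removed. By Prop.\,\ref{moore} it is enough to show that $\rho_z$ is absolutely continuous.

We have $\E\,\rho_z=c\,\Leb$ with $c<\infty$, and we may assume $c>0$. Disintegrate the invariant measure $\rho_z(d\xi)\,dz$ over $\xi$ as $c\,m_\xi(dz)\,d\xi$, with probability measures satisfying $m_{g\xi}=gm_\xi$. Then $m=m_{e_1}$ is invariant under the stabilizer of $e_1$, and it gives full measure to every $S$-invariant conull subset of $Z$. We claim that
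\begin{equation}\label{claim}
\int\alpha_z\,dm(z)\le9a\,\Leb\quad\mbox{on }\R^d\setminus\R e_1.
\end{equation}

Write $\xi=(\xi_1,\xi')$. Fix an even $\psi\in C_c^\infty(\R)$ with $\psi\ge\mathbf 1_{[-1,1]}$ and $\int\psi=3$. For $f\in C_c^\infty(\R^{d-1})$, dominated convergence gives
\begin{equation}\label{kappa}
\int\frac1t\psi\Big(\frac{\xi_1}t\Big)f(\xi')\,d\alpha_z(\xi)=\int\hat\psi(tx_1)\hat f(x')\,d\hat\alpha_z(x)\longrightarrow3\kappa_z(f)
\end{equation}
as $t\to\infty$. Here $\kappa_z$ is the Fourier transform, on $\R^{d-1}$, of the restriction of $\hat\alpha_z$ to $\{x_1=0\}$. It is positive by (\ref{kappa}), and positive definite, so it is a translation bounded measure. Its density is $a$ by (D2). We have
\begin{equation}\label{kappamean}
\int\kappa_z\,dm(z)=a\,\Leb\quad\mbox{on }\R^{d-1}\setminus\{0\}.
\end{equation}
For $d\ge3$ this is Prop.\,\ref{siegel} for the group $\SL_{d-1}(\R)$. For $d=2$, note that $\hat\alpha_z$ charges only countably many lines, and $\rho_z$ vanishes on the lines perpendicular to them. So for $m$-almost every $z$ the restriction of $\hat\alpha_z$ to $\{x_1=0\}$ is $a\delta_0$, and $\kappa_z=a\,\Leb$.

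Now let $\varphi\ge0$ be smooth, with compact support in $\{\delta<|\xi_2|<2\delta\}$, and put $f(\xi')=\int\varphi\,d\xi_1$. The shears $n_s\xi=\xi+s\xi_2e_1$ preserve $m$. For large $T$ and $t=3\delta T$,
\[\frac1T\int_0^T\varphi(n_s\xi)\,ds\le\frac3t\,\psi\Big(\frac{\xi_1}t\Big)f(\xi').\]
Using invariance, concavity and (\ref{kappa}), we get for every $M$
\[\int\min(M,\alpha_z(\varphi))\,dm\le\int\min(M,9\kappa_z(f))\,dm\le9a\int\varphi ,\]
the last step by (\ref{kappamean}). Letting $M\to\infty$ and using a partition of unity proves (\ref{claim}) on $\{\xi_2\ne0\}$. The other coordinates are treated in the same way.

By equivariance, (\ref{claim}) holds for every $m_\xi$ off $\R\xi$. As $\rho_z$ vanishes on lines,
\[\E\,\rho_z(A)^2\le c\int_A\int\alpha_z(A\setminus\R\xi)\,dm_\xi(z)\,d\xi\le9ac\,|A|^2\]
for all Borel sets $A$. So the dyadic approximations to the density of $\rho_z$ are locally bounded in $L^2(dz\,d\xi)$, and $\rho_z$ is almost surely absolutely continuous. \qed

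\section{Absence of singular continuous diffraction}\label{sec-sc}

This section is devoted to the following theorem, which we reach through two propositions.

\begin{theorem}\label{nosc}
There is a constant $c$ such that, almost surely, $\sigma_z-c\,\Leb$ is a positive pure point measure.
\end{theorem}

By Prop.\,\ref{lines} we have to show that the non-atomic part $\sigma^c_z$ of $\sigma_z^\lin$ vanishes. Suppose that it does not. Choose $\epsilon>0$ such that, with positive probability, there are lines $\ell$ with $\sigma_z^c(\ell)>\epsilon$. On each such line take the shortest segment, symmetric about $0$, of $\sigma_z^c$-measure $\epsilon$. Let $I_\ell$ be this segment with the atoms of $\sigma_z$ removed. Let $\mathcal L_R$ be the set of those $\ell$ with $I_\ell\subset B_R$, let $n_R$ be their number, and let $D_R$ be the union of their sets $I_\ell$. All of this depends measurably and equivariantly on $z$. We have $\epsilon n_R=\sigma_z(D_R)\le\sigma_z(B_R)$. Prop.\,\ref{siegel}, applied to the endpoints of the segments, gives $\E\,n_R=c_0|B_R|$ with $0<c_0<\infty$.

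Let $\eta_R(z)$ be the indicator function of $\epsilon n_R\le2\lambda|B_R|$, and put $b_R=\eta_R\,\epsilon n_R/|B_R|$. By (D2) and Prop.\,\ref{second}, $\sigma_z(B_R)/|B_R|\to\lambda$ almost surely and in $L^1$. Hence
\begin{equation}\label{bR}
0\le b_R\le2\lambda,\qquad\E\,b_R\longrightarrow\epsilon c_0>0 .
\end{equation}

In the notation of (D3) put $f_\ell=\Lam_{I_\ell}$. This function is invariant under translations in $\ell^\perp$. Its spectral measure $\sigma_\ell=\sigma_z|_{I_\ell}$ has mass $\epsilon$ and no atoms. We define
\[V_R=\Lam_{D_R}=\sum_{\ell\in\mathcal L_R}f_\ell,\qquad\mu_R=\frac{\eta_R}{|B_R|}\,V_R(T_x\omega)^2\,dx .\]
Then $\mu_R$ is a stationary positive random measure of intensity $\E\,b_R\le2\lambda$.

\begin{prop}\label{limit}
There are convex combinations $\bar\mu_n$ of the measures $\mu_R$, $R\ge n$, that converge vaguely, almost surely, to a stationary positive random measure $\mu$. It has finite second moments, and for almost every $z$ its diffraction $\sigma_z^\mu$ vanishes on every line.
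\end{prop}

\pf We split $\eta_RV_R^2/|B_R|=O_R+\Delta_R+b_R$, where
\[O_R=\frac{\eta_R}{|B_R|}\sum_{\ell\ne\ell'}f_\ell f_{\ell'},\qquad\Delta_R=\frac{\eta_R}{|B_R|}\sum_\ell(f_\ell^2-\epsilon),\]
the sums being over $\mathcal L_R$. For a function $F$ on $\Omega$ write $F(\varphi)=\int\varphi(x)F\circ T_x\,dx$.

Fix $z$. If $\ell\neq\ell'$ then $\ell^\perp+\ell'^\perp=\R^d$. So, by ergodicity, the $\sigma$-algebras of $\ell^\perp$-invariant and of $\ell'^\perp$-invariant sets are independent under $\Pp_z$. It follows that $(f_\ell\circ T_x)f_{\ell'}$ is in $L^2(\Pp_z)$ and has spectral measure $\sigma_\ell*\sigma_{\ell'}$. Both factors are non-atomic, so this measure vanishes on every one-dimensional subspace. This has two consequences. First,
\begin{equation}\label{noline}
\Pi_z(\ell)\,O_R(\varphi)=0\quad\mbox{for every line }\ell.
\end{equation}
Second, if $\ell,\ell',\ell''$ are distinct, then $(f_{\ell'}\circ T_x)f_{\ell''}$ has conditional expectation $0$ on the $\ell^\perp$-invariant sets, while $(f_\ell\circ T_x)f_\ell$ is $\ell^\perp$-invariant. So all translates of $f_\ell f_{\ell'}$ are orthogonal to $f_\ell f_{\ell''}$. For fixed $\ell$ and real $\varphi\in C_c(\R^d)$ we therefore have
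\begin{align*}
\E_z\Big|\sum_{\ell'\ne\ell}(f_\ell f_{\ell'})(\varphi)\Big|^2&=\sum_{\ell'\ne\ell}\iint|\hat\varphi(\xi+\xi')|^2\,d\sigma_{\ell'}(\xi')\,d\sigma_\ell(\xi)\\
&\le\epsilon\,\sup_\xi\int|\hat\varphi(\xi+\xi')|^2\,d\sigma_z(\xi')\le\epsilon\,\E_z\Lam(|\varphi|)^2 .
\end{align*}
We sum over $\ell$ by the triangle inequality and integrate over $z$. This gives the bound, uniform in $R$,
\begin{equation}\label{L2}
\E\,O_R(\varphi)^2\le\frac{4\lambda^2}{\epsilon}\,\E\,\Lam(|\varphi|)^2 .
\end{equation}

Next we show that $\Delta_R\to0$ in $L^1(\Pp)$. Write $f_\ell^2=\min(f_\ell^2,M)+(f_\ell^2-M)_+$ and centre both terms under $\Pp_z$. The first terms are bounded and pairwise independent, so they contribute $O(M|B_R|^{-1/2})$. The second terms contribute at most
\[\frac2{|B_R|}\,\E\sum_{\ell\in\mathcal L_R}\E_z(f_\ell^2-M)_+ .\]
This does not depend on $R$, by Prop.\,\ref{siegel} applied to the endpoints of the segments with the weights $\E_z(f_\ell^2-M)_+$. It tends to $0$ as $M\to\infty$ by dominated convergence.

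Take a countable dense family of test functions $\varphi$. By (\ref{L2}), weak compactness and Mazur's lemma, we can choose convex combinations, the same for all these $\varphi$, along which $(O_R+b_R)(\varphi)$ converges in $L^2(\Pp)$. After passing to a subsequence, the corresponding $\bar\mu_n(\varphi)$ converge almost surely to the same limits. So $\bar\mu_n$ converges vaguely to a positive stationary measure $\mu$ with finite second moments. Each $b_R$ is constant for $\Pp_z$. Along a further subsequence the convergence holds in $L^2(\Pp_z)$ for almost every $z$, so (\ref{noline}) passes to $\mu(\varphi)$. \qed

The measure $\mu$ need not be $S$-equivariant. We get around this by averaging its atoms.

\begin{prop}\label{split}
Let $\mu$ be a stationary positive random measure with finite second moments, whose diffraction almost surely vanishes on every line. Then $\Lam$ is the disjoint union of two $G$-equivariant subsets $\Lam'$ and $\Lam''$ such that $\Lam'$ has Poisson autocorrelation and, almost surely, $\mu$ has no atom in $\Lam''$.
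\end{prop}

\pf The function $u(\omega)=\mu_\omega(\{0\})$ is in $L^1(\tau)\cap L^2(\tau)$. Let $u_*$ be its orthogonal projection to the $S$-fixed vectors of $L^2(\tau)$. This is the element of least norm in the closed convex hull of the orbit of $u$. So it is the limit of convex combinations $u_n$ of functions $u\circ g$, $g\in S$. In particular $u_*\ge0$ and $\int u_*\,d\tau<\infty$.

Let $\mu^{(n)}$ be the same convex combination of the measures $g^{-1}\mu_{g\omega}$. It is stationary, its atom at $0$ is $u_n$, and its diffraction vanishes on lines. Consider the signed measure $\mu^{(n)}-\mu_{u_*}$. Its mean autocorrelation has mass $\|u_n-u_*\|^2$ at the origin. By (D2) this is the density of its mean diffraction. On each line its diffraction agrees with that of $\mu_{u_*}$. The mean of $(\sigma_z^{\mu_{u_*}})^\lin$ is a multiple of $\Leb$, and we have just bounded the multiple by $\|u_n-u_*\|^2$ for every $n$. So it is zero. By Prop.\,\ref{lines}, $\sigma_z^{\mu_{u_*}}$ is a combination of $\delta_0$ and $\Leb$, and hence so is $\gamma_z^{\mu_{u_*}}$.

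Put $\Lam'=\{x\in\Lam:u_*(T_x\omega)>0\}$ and $\Lam''=\Lam\setminus\Lam'$. Since $\Lam'\ll\mu_{u_*}$, we have $\gamma_z^{\Lam'}\ll\gamma_z^{\mu_{u_*}}$. So $\gamma^{\Lam'}_z$ is absolutely continuous off the origin, and therefore Poisson. The set $A=\{\omega:0\in\Lam''\}$ is $S$-invariant and $\tau(A)<\infty$. Hence $\int_Au\,d\tau=\int_Au_*\,d\tau=0$, which is the assertion about $\Lam''$. \qed

\noindent{\sc Proof of Theorem \ref{nosc}.} Apply Prop.\,\ref{split} to the measure $\mu$ of Prop.\,\ref{limit}, and keep $A=\{\omega:0\in\Lam''\}$. We will show that $\mu$ does have atoms in $\Lam''$.

The diffraction of $\Lam'$ vanishes on $D_R$, so $\Lam''_{D_R}=V_R$. Choose a real even Schwartz function $k$ with $\hat k=1$ on $B_1$, and put $k_R(x)=k(Rx)$. By (D3) and Campbell's formula,
\[\epsilon n_R=\E_zV_R^2=R^d\,\E_z\big[\Lam''(k_R)V_R\big]=R^d\int_A\int k_R(y)V_R(T_y\omega)\,dy\,d\tau_z(\omega).\]
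Apply the Cauchy--Schwarz inequality to the inner integral, multiply by $\eta_R/|B_R|$, and integrate over $z$. With a constant $C$ depending only on $k$, this gives
\begin{equation}\label{palm}
\E\,b_R\le C\int_A\mu_R(|k_R|)^{1/2}\,d\tau .
\end{equation}

Fix $0<\delta<1$ and put $t_R(y)=\sup\{|k_R(y-x)|:x\in Q,\ |y-x|>\delta\}$. Then $\int t_R\to0$. The part of $k_R$ outside $B_\delta$ contributes to the integral in (\ref{palm}) at most
\[\E\big[\Lam(Q)\,\mu_R(t_R)^{1/2}\big]\le\big(\E\,\Lam(Q)^2\big)^{1/2}\Big(2\lambda\int t_R\Big)^{1/2}\longrightarrow0 .\]
So by (\ref{bR}) there is $c_1>0$, independent of $\delta$, with
\[\liminf_{R\to\infty}\int_A\mu_R(B_\delta)^{1/2}\,d\tau\ge c_1 .\]
The square root is concave, so the same holds for the sequence $\bar\mu_n$. Now
\[\int_A\bar\mu_n(B_\delta)^{1/2}\,d\tau=\E\sum_{x\in\Lam''\cap Q}\bar\mu_n(x+B_\delta)^{1/2}.\]
The sums are at most $\Lam(Q)\,\bar\mu_n(Q+B_1)^{1/2}$. This is a fixed $L^2$ function times an $L^2$-bounded sequence, so they are uniformly integrable. Also $\limsup_n\bar\mu_n(K)\le\mu(K)$ for all compact $K$. Therefore
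\[c_1\le\int_A\mu(B_\delta)^{1/2}\,d\tau .\]
As $\delta\to0$ the right side tends to $\int_A\mu(\{0\})^{1/2}d\tau=0$, by dominated convergence. This contradiction proves the theorem. \qed

\section{Classes of points}\label{sec-classes}

Let $L_z$ be the countable group generated by the atoms of $\gamma_z$. We say that two points of $\Lam$ are in the same \emph{class} if their difference lies in $L_z$. Almost surely such a difference is itself an atom of $\gamma_z$. Let $\Lam_0$ be the set of points that are alone in their class. It is $G$-equivariant.

\begin{prop}\label{classes}
The set $\Lam_0$ has Poisson autocorrelation. Almost surely every class outside $\Lam_0$ has positive upper density and is not contained in a one-dimensional affine subspace.
\end{prop}

\pf Let $\gamma$, $\sigma$ be the autocorrelation and diffraction of $\Lam_0$ for $\Pp_z$, and let $\lambda_0$ be its intensity. By construction $\gamma$ has no atoms off the origin. For real $\varphi\in C_c(\R^d)$ with $\int\varphi=1$,
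\[\sigma(\{\xi\})\le\int|\hat\varphi(\xi'-\xi)|^2\,d\sigma(\xi')=\int(\varphi*\tilde\varphi)(x)\,e(\xi\cdot x)\,d\gamma(x).\]
Integrate against $\sigma$ over $B_R$ and divide by $|B_R|$. By (D2) and dominated convergence, the measure $\sum_\xi\sigma(\{\xi\})^2\delta_\xi$ has upper density at most $\lambda_0^2\|\varphi\|_2^2$. This can be made arbitrarily small. So by Prop.\,\ref{siegel}, $\sigma$ has no atoms off the origin. Theorem \ref{nosc}, applied to $\Lam_0$, now gives the first statement.

On $\Omega_0$, with the finite invariant measure $\tau$, the class of the origin is an $S$-equivariant set. By Prop.\,\ref{siegel} it is $\{0\}$ or has positive upper density. It cannot span a one-dimensional subspace on a set of positive measure, since projective space has no finite $S$-invariant measure. \qed

\begin{prop}\label{gammapp}
There is a constant $c'$ such that, almost surely, $\gamma_z-c'\Leb$ is a positive pure point measure.
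\end{prop}

\pf Otherwise, by Prop.\,\ref{lines}, for a set of $z$ of positive measure there is a line $\ell$ with $\gamma_z(\ell\setminus L_z)>0$. Then with positive $\Pp_z$-probability there are $x,y\in\Lam$ with $y-x\in\ell\setminus L_z$. They are not both in $\Lam_0$, whose autocorrelation vanishes on $\ell$. Say $x\notin\Lam_0$. By Prop.\,\ref{classes}, $x+v\in\Lam$ for some non-zero $v\in L_z\setminus\ell$. So for some such $v$ the set $(\ell\setminus L_z)-v$ has positive $\gamma_z$-measure. But this set is Lebesgue null, contains no atom, and meets each line in at most one point. This contradicts Prop.\,\ref{lines}. \qed

\begin{prop}\label{number}
On an ergodic extension of $\Omega$, the classes outside $\Lam_0$ can be listed as $G$-equivariant point processes $\Lam_1,\Lam_2,\dots$. Each has a pure point autocorrelation.
\end{prop}

\pf Give the classes independent labels, uniformly distributed in $[0,1]$, and pass to an ergodic component. Distinct classes have distinct labels. Let $U(x)$ be the label of the class of $x$. By the ergodic theorem, $|B_R|^{-1}\sum_{x\in\Lam\cap B_R}\delta_{U(x)}$ converges weakly to the intensity measure of the labels on the translation-ergodic component. That measure is $S$-invariant as a function of the component, so it is constant. The label of a class of positive upper density must be one of its atoms $s_1,s_2,\dots$. Put $\Lam_i=\{x:U(x)=s_i\}$. This is a single class of positive intensity, and its differences lie in the countable group $L_z$. \qed

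\section{Torus parametrizations for a single class}\label{sec-torus}

In this section we assume that $\gamma_z$ is almost surely pure point, so that $\Lam-\Lam\subset L_z$, and we construct the cut and project scheme.

\begin{theorem}\label{single}
If $\gamma_z$ is almost surely pure point, then $\Lam$ is a thinned model set. With $\Lt$ the lattice of the grid and $c=\int w(1-w)\,d\theta_H$, we have $\lambda=\int w\,d\theta_H$ and
\begin{equation}\label{one}
\gamma_z=c\,\delta_0+\sum_{(v,v^*)\in\Lt}(w*\tilde w)(v^*)\,\delta_v,\qquad
\sigma_z=c\,\Leb+\sum_{(\xi,\chi)\in\Lt^0}|\hat w(\chi)|^2\,\delta_\xi .
\end{equation}
\end{theorem}

Let $c$ be, for now, the constant of Theorem \ref{nosc}. Then $c<\lambda$, since otherwise Prop.\,\ref{second} would make the autocorrelation Poisson. In the next two propositions we fix a typical $z$ and write $L=L_z$. We put
\[h_z(v)=\gamma_z(\{v\})\quad(v\in L\setminus\{0\}),\qquad h_z(0)=\lambda-c .\]
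The group $L$ acts on $X=\bigcup_{v\in L}T_v\Omega_0$, preserving the $\sigma$-finite measure $\tau_z$. This action is ergodic. Indeed, if $A\subset X$ is invariant, then $T_x\omega\in A$ either for all $x\in\Lam(\omega)$ or for none, and this alternative is translation invariant.

We will use Mackey's theorem \cite[Thm.\,7.1]{Mac}: a standard Borel group with a non-zero $\sigma$-finite quasi-invariant measure has a second countable locally compact group topology that generates its Borel structure.

\begin{prop}\label{internal}
There are a second countable locally compact Abelian group $H$, a homomorphism $v\mapsto v^*$ of $L$ onto a dense subgroup of $H$, and a Borel map $t:X\to H$, such that:\\
{\rm (i)} $t(T_v\omega)=t(\omega)+v^*$ almost everywhere;\\
{\rm (ii)} $h_z(v)=h(v^*)$ for a continuous function $h$ on $H$;\\
{\rm (iii)} every eigenvalue of $L$ on $L^\infty(X)$ has the form $v\mapsto\chi(v^*)$, $\chi\in\widehat H$.
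\end{prop}

\pf Let $\mathcal E\subset\widehat L$ be the set of $\chi$ for which $F\circ T_v=\chi(v)F$ has a non-zero solution $F\in L^\infty(X)$. By ergodicity $|F|$ is constant and $F$ is unique up to a scalar, so $\mathcal E$ is a group. For $A\subset X$ of finite measure and $\epsilon>0$, let $C(A,\epsilon)$ be the set of $\chi$ that have a solution with $|F|\le1$ and $|\int_AF\,d\tau_z|^2\ge\epsilon$. It is closed, by weak$^*$ compactness, and $\mathcal E$ is a countable union of such sets. So $\mathcal E$ is a standard Borel group.

Let $\varrho$ be the spectral measure, on $\widehat L$, of $\mathbf 1_{\Omega_0}\in L^2(X)$. Its Fourier coefficients are the numbers $\gamma_z(\{v\})$. By (D2) it is the weak limit of the images of $|B_R|^{-1}\sigma_z|_{B_R}$ under $\xi\mapsto\chi_\xi=e(\xi\cdot{})|_L$. The Lebesgue part of $\sigma_z$ contributes $c$ times Haar measure. So the images of the pure point part converge to a measure $\varrho_1\le\varrho$ whose Fourier coefficients are the $h_z(v)$.

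We claim that $\varrho_1$ is carried by $\mathcal E$. An atom $\xi$ of $\sigma_z$ is an eigenvalue of $\Pp_z$. Let $F$ be an eigenfunction of modulus $1$, chosen to satisfy the eigenvalue equation everywhere on an invariant conull set. Campbell's formula gives
\begin{equation}\label{bragg}
\sigma_z(\{\xi\})=\Big|\int_{\Omega_0}F\,d\tau_z\Big|^2 .
\end{equation}
So $\chi_\xi\in C(\Omega_0,\epsilon)$ whenever $\sigma_z(\{\xi\})\ge\epsilon$. As this set is closed, the $\varrho_1$-measure of its complement is at most the lower density of the part of $\sigma_z$ formed by the atoms of mass less than $\epsilon$. By Prop.\,\ref{siegel} and dominated convergence, the expectation of this lower density tends to $0$ with $\epsilon$. It is monotone in $\epsilon$, so it tends to $0$ almost surely, and the claim follows.

Multiplication by an eigenfunction of modulus $1$ is unitary on $L^2(X)$ and shifts spectral measures by its eigenvalue. Hence the maximal spectral type of $L^2(X)$ is quasi-invariant under $\mathcal E$. Its restriction to $\mathcal E$ is non-zero, because $\varrho_1(\mathcal E)=\lambda-c>0$. By Mackey's theorem $\mathcal E$ becomes a locally compact group. Let $H$ be its dual. The inclusion $\mathcal E\to\widehat L$ is a Borel homomorphism, hence continuous, and it is injective. Its dual $v\mapsto v^*$ therefore has dense image. Now (iii) is clear, and (ii) holds with $h(s)=\int\chi(s)\,d\varrho_1(\chi)$.

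The eigenfunctions of modulus $1$ form a Polish group $\mathcal U$ under local convergence in measure. The map $\mathcal U\to\mathcal E$ that takes an eigenfunction to its eigenvalue is a surjective Borel homomorphism, so it is continuous and open. Its kernel is the circle. Hence $\mathcal U$ is locally compact Abelian. The identity character of the circle extends to $\mathcal U$, so there is a continuous homomorphic section $\chi\mapsto F_\chi$. This is a unitary representation of $\widehat H$ by multiplication operators. By Stone's theorem it has the form $F_\chi=\chi\circ t$ for a Borel map $t:X\to H$, and (i) follows. \qed

For $x\in\Lam(\omega)$ put $x^*=t(T_x\omega)$. Then $\Pp_z$-almost surely $y^*-x^*=(y-x)^*$ for all $x,y\in\Lam$. Put $\Lt=\{(v,v^*):v\in L\}$. The coset
\[\beta(\omega)=(x,x^*)+\Lt\]
does not depend on the choice of $x\in\Lam(\omega)$, and $\beta$ is equivariant under translations. This is the torus parametrization.

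\begin{prop}\label{torus}
The group $\Lt$ is a lattice. Normalize $\theta_H$ so that it has covolume $1$. The image of $\tau_z|_{\Omega_0}$ under $t$ is $w\,\theta_H$ for some $w:H\to[0,1]$. We have $\Pp_z(x\in\Lam\mid\beta)=w(x^*)$ for $(x,x^*)\in\beta$, and the formulas of Theorem \ref{single} hold.
\end{prop}

\pf If $v\neq0$ and $v^*$ lies in the open set $\{h>h(0)/2\}$, then $\gamma_z(\{v\})>h(0)/2$. Only finitely many such $v$ lie in a ball, so $\Lt$ is discrete.

Each $(\xi,\chi)\in\Lt^0$ gives an eigenfunction $\omega\mapsto e(\xi\cdot x)\chi(x^*)$, $x\in\Lam(\omega)$, of $\Pp_z$, with eigenvalue $-\xi$. There are only countably many eigenvalues, and $\xi$ determines $\chi$. So the closed group $\Lt^0$ is countable, hence discrete, and $\Lt$ is cocompact. By Prop.\,\ref{internal}(iii), every eigenvalue of $\Pp_z$ arises in this way. So $\beta$ generates the $\sigma$-algebra of all eigenfunctions. The translations are dense in $(\R^d\times H)/\Lt$, so $\beta$ is Haar distributed.

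The lifted set $\{(x,x^*):x\in\Lam\}$ has intensity measure $\Leb\times t_*(\tau_z|_{\Omega_0})$. It is contained in $\beta$, which has intensity measure $\Leb\times\theta_H$. This gives $w$. For non-negative Borel functions $f$ on $\R^d\times H$ and $\Phi$ on the torus,
\begin{equation}\label{cond}
\begin{split}
\E_z\Big[\Phi(\beta)\sum_{x\in\Lam}f(x,x^*)\Big]&=\iint\Phi\big((x,s)+\Lt\big)f(x,s)\,w(s)\,dx\,d\theta_H(s)\\
&=\E_z\Big[\Phi(\beta)\sum_{(x,s)\in\beta}f(x,s)\,w(s)\Big].
\end{split}
\end{equation}
This is the statement about conditional probabilities.

The measure $\E_z[\Lam\mid\beta]=\sum_{(x,s)\in\beta}w(s)\delta_x$ is the projection of $\Lam$ to the span of the eigenfunctions. So its diffraction is the pure point part $\sigma_z-c\,\Leb$ of $\sigma_z$. Its autocorrelation is $\sum_v(w*\tilde w)(v^*)\delta_v$, by direct computation. This proves the first formula of (\ref{one}), and $h=w*\tilde w$. At the origin it reads $\int w=\lambda=c+\int w^2$. The second formula is (\ref{bragg}). \qed

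The function $h$ vanishes at infinity, and $\{s:h(s)=h(0)\}$ is the compact group of periods of $w$. We factor it out of $H$. This preserves Prop.\,\ref{torus} and Prop.\,\ref{internal}(i),(ii). The topology of $H$ is now given by the complete invariant metric $(h(0)-h(s-s'))^{1/2}$. Also, by the ergodic theorem, $\Pp_z$-almost surely
\begin{equation}\label{equi}
\frac1{|B_R|}\sum_{x\in\Lam\cap B_R}\delta_{x^*}\longrightarrow w\,\theta_H\quad\mbox{weakly.}
\end{equation}

So far $H$ and $w$ depend on $z$. To remove this dependence we describe them by random sampling, as in Gromov's reconstruction of metric measure spaces \cite{Gro}.

\medskip
\noindent{\sc Proof of Theorem \ref{single}.} Given $\omega$, choose $s_0,s_1,\ldots\in H$ independently with law $w\theta_H/\lambda$. For a finitely supported integer sequence $a=(a_i)_{i\ge1}$ put $s(a)=\sum a_i(s_i-s_0)$, and record the real numbers
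\[M(a)=h(s(a)),\qquad M_x(a)=h(x^*-s_0-s(a))\quad(x\in\Lam).\]
By (\ref{equi}), their joint law is the weak limit of the laws obtained by replacing $s_i$ with $x_i^*$, where the $x_i$ are independent and uniform in $\Lam\cap B_R$. Those laws involve only $\Lam(\omega)$ and $h_z$. So the joint law is a Borel function of $\omega$, and it is the same for all choices of $H$, $t$, $w$ with the properties above. An element $g\in S$ carries a choice for $z$ to a choice for $gz$. Hence the law is $G$-equivariant, and the numbers $M$, $M_x$ define a $G$-invariant extension of $\Omega$.

The group $L$ is generated by elements $v$ with $h(v^*)>0$, and for these $v^*\in\supp w-\supp w$. So almost surely the points $s(a)$ are dense in $H$. Thus $H$ is the Hausdorff completion of the group of sequences $a$ in the pseudo-metric $(M(0)-M(a-a'))^{1/2}$. Under this identification $M$ determines the measure $w(\cdot+s_0)\theta_H/\lambda$, as the limiting distribution of the points $s_i-s_0$. It determines the normalization of $\theta_H$ too, through $M(0)=\int w^2d\theta_H$. Finally $M_x$ determines the point $x^*-s_0\in H$, in a Borel way.

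Now pass to an ergodic component of the extension. There $M$ is constant, since it is $G$-invariant. So we have one group $H$, one weight, which we again call $w$, and an equivariant marking of $\Lam$ by points of $H$, which we again call $x^*$. The marked points generate the grid $Y=\beta(\omega)-(0,s_0)$, and (\ref{equi}) holds almost surely. On each translation-ergodic component the lattice of $Y$ is constant, $Y$ is Haar distributed, and by (\ref{equi}) the marked points have intensity measure $\Leb\times w\theta_H$. So (\ref{cond}) applies, and $\Pp(x\in\Lam\mid Y)=w(x^*)$. The formulas (\ref{one}) are not affected by translating $w$. \qed

\section{Model sets from affine invariance}

We now assemble the results stated in the introduction.

\medskip
\noindent{\sc Proof of Theorem \ref{main1}.} The decomposition is given by Props.\,\ref{classes} and \ref{number} and Theorem \ref{single}. We couple the grids $Y_i$ of the $\Lam_i$ independently over $\Omega$, and write $\Lt_i$, $w_i$, $\lambda_i$ for the lattices, weights and intensities.

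Pairs of points from different pieces contribute no atoms to $\gamma_z$. By Prop.\,\ref{gammapp} their contribution is absolutely continuous. By Props.\,\ref{moore} and \ref{second} it is $(\lambda^2-\sum_{i\ge0}\lambda_i^2)\,\Leb$. Adding the autocorrelations of the pieces and taking Fourier transforms, we find
\begin{equation}\label{formula}
\sigma_z=\lambda^2\delta_0+\Big(\lambda_0+\sum_{i\ge1}\int w_i(1-w_i)\Big)\Leb+\sum_{i\ge1}\ \sum_{(\xi,\chi)\in\Lt_i^0\setminus\{0\}}|\hat w_i(\chi)|^2\delta_\xi .
\end{equation}
If this is pure point, then $\Lam_0$ is empty and each $w_i$ is almost everywhere an indicator function. So the $\Lam_i$ are Borel model sets.

Conversely, suppose that $\Lam$ is a disjoint union of Borel model sets. On a translation-ergodic component each of their grids is a rotation on a compact group. So $\Lam(\varphi)$ lies in the closed span of the eigenfunctions, and the diffraction is pure point. \qed

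\noindent{\sc Proof of Theorem \ref{main2}.} The separation constant of $\Lam$ is translation invariant, so it is constant for $\Pp_z$. Hence the intensity under $\Pp_z$ is finite. It is $S$-invariant, so it is constant and the standing assumption holds. Also $\gamma_z$ vanishes on a punctured neighbourhood of $0$. By Prop.\,\ref{gammapp} it is pure point, and Theorem \ref{single} applies. It remains to show that $\supp w$ is compact. The other assertions then follow from $\Lam\subset\Lam(Y,\supp w)$ and (\ref{one}).

Choose $r>0$ such that $\gamma_z(B_r\setminus\{0\})=0$ with probability at least $1/2$. Choose a smooth $\varphi\ge0$, supported in $B_r\setminus\{0\}$, with $\int\varphi=1$. For a Borel function $f$ on $H$ put
\[N(f)=\sum_{(v,v^*)\in\Lt}\varphi(v)f(v^*).\]
If $f\in C_c(H)$ is non-negative, the measure $\sum f(v^*)\delta_v$ has density $\int f\,d\theta_H$, because the rotation on the torus is uniquely ergodic. So Prop.\,\ref{siegel} shows that $\Lt\setminus\{0\}$ has mean $\Leb\times\theta_H$. In the same way the mean of $\Lt^0\setminus\{0\}$ is the dual Haar measure.

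Suppose that $\supp w$ is not compact. Given $\epsilon>0$, choose $f=f_1*f_2$, with $f_1,f_2\in C_c(H)$ real, such that $\|\tilde w-f\|_1\le\epsilon$. Given $J$, choose $J$ points of $\supp w$ far apart. Let $\nu_1,\dots,\nu_J$ be the normalized restrictions of $w\theta_H$ to small compact neighbourhoods of these points, arranged so that the functions $f_2*\nu_j$ have disjoint supports. Put $\nu=J^{-1}\sum\nu_j$. Then $\|f_2*\nu\|_2\le J^{-1/2}\|f_2\|_2$, and
\[\E\sum_{(\xi,\chi)\in\Lt^0\setminus\{0\}}|\hat\varphi(\xi)\hat f(\chi)\hat\nu(\chi)|=\|\hat\varphi\|_1\|\hat f\hat\nu\|_1\le J^{-1/2}\|\hat\varphi\|_1\|f_1\|_2\|f_2\|_2 .\]
The sum is thus almost surely finite, so Poisson summation applies to the continuous compactly supported function $\varphi\otimes(f*\nu)$. It shows that $\E\,|N(f*\nu)-\int f|$ has the same bound. Also $\E\,|N((\tilde w-f)*\nu)|\le\epsilon$. Hence, for large $J$,
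\[\E\,|N(\tilde w*\nu)-\lambda|\le3\epsilon .\]
On the other hand $\tilde w*\nu$ is bounded by a multiple of $w*\tilde w$. By (\ref{one}) and the choice of $r$, we have $N(\tilde w*\nu)=0$ with probability at least $1/2$. So $\lambda/2\le3\epsilon$, which is false for small $\epsilon$. \qed

\noindent{\sc Proof of Theorem \ref{main3}.} By (\ref{formula}), each of (i) and (ii) says that there is at least one piece $\Lam_i$ with $i\ge1$.

Suppose that $\Lam_1$ exists, with grid $Y$ and weight $w$. Choose a compact $K\subset H$ with $\int_Kw>0$, and an open compactly generated subgroup $H_1\supset K$. Then $H_1\cong\R^m\times\Z^j\times C$ with $C$ compact. Intersect $Y$ with $\R^d\times H_1$ and factor out $C$. The result is an invariant random coset of a lattice in $\R^d\times\R^{m+j}$. Take as window a ball that contains the image of $K$. The resulting cut and project set contains $\Lam_1\cap\Lam(Y,K)$, which has positive density. This gives (iii).

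Conversely, assume (iii). On a translation-ergodic component of the coupling, the intersection is an infinite set whose differences lie in a fixed countable group. Some non-zero element of this group occurs as a difference with positive probability. It is an atom of the autocorrelation of $\Lam$, so (i) holds.

For the example, let $\mathcal M$ be a random lattice of covolume $1$ in $\R^d\times\R$, distributed according to the invariant probability measure on $\SL_{d+1}(\R)/\SL_{d+1}(\Z)$. Put
\[\Lam=\{p/q:(p,q)\in\mathcal M\mbox{ primitive},\ 0<q\le1\}.\]
The points of $\Lam$ in a bounded set come from lattice points in a bounded cone. So $\Lam$ is locally finite, and it has finite positive intensity by Siegel's formula. The group $G$ embeds in $\SL_{d+1}(\R)$ by letting $y\mapsto gy+x$ act as $(p,q)\mapsto(gp+qx,q)$, and $\Lam$ is equivariant. By the Howe--Moore theorem \cite[Ch.\,2]{Zim} the translations act mixingly. So $Z$ is a point, and by Prop.\,\ref{second} the autocorrelation of $\Lam$ is almost surely Poisson. Thus (i), (ii) and (iii) all fail.

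Finally, the lattices with a basis containing two vectors $(p,q)$, $(p',q')$ with $q,q'>0$ and $q+q'<1$ form a non-empty open set. For these, $\Lam$ contains the three distinct collinear points $p/q$, $p'/q'$ and $(p+p')/(q+q')$. A Poisson process in $\R^d$, $d\geq 2$, almost surely has no three collinear points. So $\Lam$ is not Poisson. \qed

\noindent{\bf Remark:} The generality of Def.\,\ref{thinned} is needed. Start from a random lattice coset in $\R^d$, and for each prime $p$ delete an independently chosen coset of $p$ times the lattice. The result is uniformly discrete and pure point diffractive, with a profinite internal group. It has arbitrarily large holes, so its window has empty interior. Thus symmetry does not give regularity of the window, which is the property detected by the criterion of \cite{LM}. The polynomial subsets of \cite{FM}, placed on a random lattice coset, show that the thinning need not be independent.

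\end{document}
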